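# Protocol Reconciliation Lemma and Applications to Communication with Contextual Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper proves that two parties can benefit from a short interactive protocol without agreeing on one. Suppose that Alice knows a Boolean function $f$ and Bob knows a Boolean function $g$. The functions differ with probability at most $\delta$ on the inputs $(X,Y)$, and each has a two-way protocol of $k$ bits. We show that the parties can compute $g(X,Y)$ with error $\delta+\theta$ by exchanging $O(k^2(k+I(X;Y))/\theta^4)$ bits. Ghazi, Komargodski, Kothari and Sudan obtained a polynomial bound when the underlying protocols are one-way. For two-way protocols the known bound was exponential in $k$, even for independent inputs. Our bound follows from a protocol reconciliation lemma (PRL), which applies to any two protocols, each known to only one party. For independent inputs, the length $k$ can be replaced by the information cost. We also show that the term $\delta$ in the error cannot be reduced.

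## I. Introduction

In communication with contextual uncertainty [1], Alice and Bob agree only approximately on the function to be computed. Alice holds an input $X$ and a function $f$, and Bob holds an input $Y$ and a function $g$. They know the distribution of $(X,Y)$, share random coins, and are promised that $\Pr[f(X,Y)\ne g(X,Y)]\le\delta$. Ghazi, Komargodski, Kothari and Sudan [1] showed that if the functions have *one-way* protocols of $k$ bits and error $\epsilon$, then $g(X,Y)$ can be computed with error $\epsilon+2\delta+\theta$ using $O_\theta(k(1+I(X;Y)))$ bits. The model was studied further by Ghazi and Sudan [2]. The corresponding question for *two-way* protocols has remained open.

The difficulty is that nearby functions can come with incompatible protocols. For example, let $u$ and $v$ map the inputs to $\mathbb F_2^m$, and let both functions be close to $\langle u(x),v(y)\rangle$. In Alice's protocol, Bob may speak first and send $v(y)$. In Bob's protocol, Alice may speak first and send $u(x)$. Each then waits for the other, and they need not even use the same labels for the values of $u$ and $v$. Describing a protocol can cost far more than sending the inputs. Selecting a canonical protocol does not help either, since a small change in the function can change the selection completely. How much communication does it take to resolve such a disagreement? Can it be exponential in $k$?

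We show that a polynomial amount always suffices. If $f$ and $g$ have two-way protocols of $k$ bits and error $\epsilon$, then $g(X,Y)$ can be computed with error $\delta+3\epsilon+\theta$ using

$$
O\!\left(\frac{k^2\,(k+I(X;Y))}{\theta^4}\right)\ \text{bits}. \tag{1}
$$

The bound does not depend on the input length or on the number of rounds in the two protocols.

We derive (1) from a *protocol reconciliation lemma* (PRL) that does not refer to functions. Alice knows one protocol and Bob knows another. After a short conversation, Alice produces a transcript of her protocol that has nearly the correct joint distribution with the transcript of Bob's protocol on the true inputs. Neither party sends any message of either protocol. They exchange only random inputs, which we call *decoys*.

The closest earlier result is the theorem in [1]. A two-way protocol of $k$ bits can be made one-way with $2^k$ bits, so that theorem gives $O_\theta(2^k(1+I(X;Y)))$ bits in our setting. To our knowledge, no bound polynomial in $k$ was known, even for independent inputs. We improve on this in two respects. The dependence on $k$ becomes polynomial for every input distribution. For independent inputs, the protocols may also be arbitrarily long, provided that their information cost is at most $k$.

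Other forms of imperfectly shared context include mismatched priors [3] and imperfectly shared randomness [4]. When the function or the protocol is common knowledge, arguments in which one party or the other can always make progress go back to Aho, Ullman and Yannakakis [5]. For independent inputs, Harsha, Jain and Radhakrishnan [6] converted rectangle partitions into protocols, and Kol [7] and Sherstov [8] compressed protocols to a length polynomial in their information cost. In these constructions both parties know the structure being simulated, which is the assumption we must avoid.

Our proofs use several existing ideas. Conveying information through shared sample points is central to [1]. Our basic inequality rests on the cut-and-paste property of transcripts [9]. The chain-rule argument that repeated conditioning removes dependence is familiar from correlation rounding [10]. The treatment of dependent inputs is an information-theoretic form of the weak regularity argument [11]. Decoys are transmitted with the Poisson functional representation of Li and El Gamal [12]; the rejection sampler of Harsha *et al.* [13] could also be used.

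Section II states the PRL, describes the decoy exchange and outlines the proof, which is completed in Appendices A and B. Section III extends the lemma to dependent inputs. Section IV applies it to contextual uncertainty and establishes (1). Section V discusses lower bounds.

### Notation

Logarithms are binary, and $I$ and $D$ denote mutual information and relative entropy. The inputs take values in finite sets and have a commonly known distribution $\mu$ with marginals $\mu_X,\mu_Y$. There are no computational restrictions. A *$k$-bit protocol* is a deterministic two-way protocol that sends at most $k$ bits on every input.

We write $d(\cdot,\cdot)$ for the total variation distance between two distributions, or between the distributions of two random variables. We also write

$$
\Delta(S;T)=d(p_{ST},\,p_S\times p_T),
$$

and $\Delta(S;T|W)$ for the average of $\Delta(S;T|W=w)$ over $W$. Pinsker's inequality gives $2d(p,q)^2\le D(p\|q)$, and hence $2\Delta(S;T)^2\le I(S;T)$.

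A channel $P(s|x,y)$ with a finite output set is *factored* if $P(s|x,y)=\alpha_s(x)\beta_s(y)$ for some nonnegative functions $\alpha_s,\beta_s$. Such outputs are called pseudotranscripts in [14]. The transcript of any finite protocol, with its public coins included, is the output of a factored channel. The *information cost* of the channel is $I(S;X,Y)$, where $S$ is its output. For a $k$-bit protocol it is at most $k$.

## II. Protocol Reconciliation Lemma

Let $P$ and $Q$ be factored channels. Given $(X,Y)$, let $S\sim P(\cdot|X,Y)$ and $T\sim Q(\cdot|X,Y)$ be drawn independently of each other and of all coins used by the parties. These two variables serve only as a reference, and neither party observes them.

**Theorem 1 (Protocol reconciliation lemma).** *Let $X$ and $Y$ be independent, $k\ge1$ and $0<\theta\le1$. There is a protocol with public and private coins, depending only on $\mu,k,\theta$, with the following property. If Alice is given $(X,P)$ and Bob is given $(Y,Q)$, where $P$ and $Q$ are factored channels of information cost at most $k$, then Alice outputs $S'$ such that*

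$$
d\big((S',T),(S,T)\big)\le\theta .
$$

*The expected number of bits exchanged is at most $48k^3/\theta^4$.*

The guarantee concerns the joint distribution with $T$, and not the joint distribution with $(X,Y)$. This is the appropriate goal, since $P$ may ask a question about $Y$ of which Bob is unaware. Whatever the two protocols have in common is preserved. In particular, if their answers usually agree, then the answer in $S'$ usually agrees with the answer in $T$.

We need a way to send a sample from a distribution $\pi$ that only the sender knows. Suppose that $\pi\ll\nu$ and both parties know $\nu$. They share i.i.d. samples $\tilde X_1,\tilde X_2,\ldots$ from $\nu$ and, independently, the arrival times $\tau_1<\tau_2<\cdots$ of a unit-rate Poisson process. The sender selects

$$
J=\arg\min_j\ \tau_j\,\frac{\nu(\tilde X_j)}{\pi(\tilde X_j)} .
$$

It is shown in [12, Appendix A] that

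$$
\tilde X_J\sim\pi,\qquad \mathsf E[\log J]\le D(\pi\|\nu)+e^{-1}\log e+1 . \tag{2}
$$

The Elias gamma code [15] describes $J$ in at most $2\log J+1$ bits. The receiver therefore obtains the sample at an expected cost of at most $2D(\pi\|\nu)+5$ bits, without knowing $\pi$.

**Definition 1 (Decoy exchange).** Fix a positive integer $N$. Using public coins, the parties draw $R$ uniformly from $\{0,\ldots,N-1\}$. Alice privately maintains a distribution $\pi_r$, starting from $\pi_0=\mu_X$. Bob privately maintains $\sigma_r$, starting from $\sigma_0=\mu_Y$. For $r=0,\ldots,R$, they proceed as follows.

1. Alice sends a decoy $X_r\sim\pi_r$, and Bob sends a decoy $Y_r\sim\sigma_r$. They use (2) with $\nu=\mu_X$ and $\nu=\mu_Y$, respectively, and fresh public coins for each decoy.

2. If $r<R$, Alice privately draws $U_r\sim P(\cdot|X,Y_r)$, and Bob privately draws $V_r\sim Q(\cdot|X_r,Y)$. They set
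$$
\pi_{r+1}(x)\propto\pi_r(x)\,P(U_r|x,Y_r),\qquad
\sigma_{r+1}(y)\propto\sigma_r(y)\,Q(V_r|X_r,y).
$$

3. If $r=R$, Alice outputs $S'\sim P(\cdot|X_R,Y_R)$.

Each party thus runs its own protocol against the other party's decoy. It then draws future decoys from inputs that would have behaved in the same way. The records $U_r$ and $V_r$ are never sent.

**Example 1.** Return to the inner product in Section I, with $u(X)$ and $v(Y)$ independent and uniform. In $P$, Bob sends $v(y)$ and Alice announces the inner product. In $Q$ the roles are reversed. Under $\pi_r$ and $\sigma_r$, the vectors $u$ and $v$ are uniform on two affine subspaces, and each round adds one linear equation to each. As long as the inner product is not constant on the product of these subspaces, one of their dimensions drops with probability at least $1/2$. After $O(m)$ rounds on average it is constant, and its value at the decoys is the correct answer.

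**Remark 1.** Suppose $P$ and $Q$ are deterministic, and write $P(x,y)$ and $Q(x,y)$ for their transcripts. Then $\pi_r$ is $\mu_X$ conditioned on

$$
A_r=\{x:\ P(x,Y_i)=U_i\ \text{ for all } i<r\}.
$$

This set contains $X$, and the selected index $J$ is the position of the first shared sample that lies in it. The same description applies to Bob.

*Sketch of the proof of Theorem 1.* Let $W_r=(X_i,Y_i,U_i,V_i)_{i<r}$. Given $W_r$, the inputs are independent with distributions $\pi_r$ and $\sigma_r$, and the decoys are an independent copy of the inputs. The main step is the inequality

$$
\Delta(S;T|W_r)\le\Delta(U_r;T|W_r)+\Delta(S;V_r|W_r). \tag{3}
$$

It says that while the two reference transcripts remain dependent, either Alice's record is informative about Bob's transcript or Bob's record is informative about Alice's. The records can reveal at most $k$ bits about each transcript. Hence, for $N=\lceil2k/\theta^2\rceil$, the transcripts are nearly independent given $W_R$. Replacing $S$ by the conditionally independent copy $S'$ then has little effect on the joint distribution.

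Each round reveals at most $k$ further bits about each input. By (2), a decoy in round $r$ therefore costs $O(rk+1)$ bits, and the total is $O(kN^2)$. ∎

## III. Reconciliation for Dependent Inputs

Inequality (3) relies on independence. Rather than make the inputs independent, we make them indistinguishable from independent inputs by short protocols. This step depends only on $\mu$, so the parties can carry it out without knowing each other's protocols.

For a distribution $\rho$ on input pairs, let $\bar\rho=\rho_X\times\rho_Y$. Define

$$
\gamma_K(\rho)=\max_\Gamma\ d\big(\Gamma(\rho),\Gamma(\bar\rho)\big),
$$

where $\Gamma$ ranges over $K$-bit protocols and $\Gamma(\rho)$ is the distribution of the transcript on inputs drawn from $\rho$.

**Proposition 1.** *For every $\mu$, positive integer $K$ and $\eta>0$, there is a public-coin protocol that sends at most $K\,I(X;Y)/\eta^2$ bits and satisfies*

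$$
\mathsf E[\gamma_K(\mu_Z)]\le\eta .
$$

*Here $Z$ consists of its coins and transcript, and $\mu_z$ is the distribution of $(X,Y)$ given $Z=z$.*

*Proof.* Consider any $\rho$ and any deterministic protocol $\Gamma$. For a transcript $\ell$, let $\rho|_\ell$ and $\bar\rho|_\ell$ denote the two distributions conditioned on $\ell$. The chain rule gives

$$
I_\rho(X;Y)=D(\rho\|\bar\rho)
=D\big(\Gamma(\rho)\,\|\,\Gamma(\bar\rho)\big)
+\mathsf E_{\ell\sim\Gamma(\rho)}\,D\big(\rho|_\ell\,\big\|\,\bar\rho|_\ell\big).
$$

The inputs that produce $\ell$ form a rectangle, so $\bar\rho|_\ell$ is a product distribution. The last divergence is therefore at least $I_{\rho|_\ell}(X;Y)$. If $\Gamma$ attains $\gamma_K(\rho)$, Pinsker's inequality yields

$$
I_\rho(X;Y)-\mathsf E_\ell\, I_{\rho|_\ell}(X;Y)\ge2\gamma_K(\rho)^2 . \tag{4}
$$

Let $Z_0$ be empty. Given $Z_j$, the parties run a protocol attaining $\gamma_K(\mu_{Z_j})$, chosen by a fixed rule, and append its transcript to obtain $Z_{j+1}$. Set $M=\lfloor I(X;Y)/\eta^2\rfloor+1$. Summing (4) gives

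$$
\sum_{j=0}^{M-1}2\,\mathsf E\big[\gamma_K(\mu_{Z_j})^2\big]\le I(X;Y).
$$

The parties stop after a public, uniformly random number of steps in $\{0,\ldots,M-1\}$. By Jensen's inequality,

$$
\mathsf E[\gamma_K(\mu_Z)]\le\sqrt{I(X;Y)/(2M)}\le\eta .
$$

At most $(M-1)K\le K\,I(X;Y)/\eta^2$ bits are sent. ∎

**Theorem 2.** *Let $\mu$ be arbitrary, $k$ a positive integer and $0<\theta\le1$. There is a public-coin protocol, depending only on $\mu,k,\theta$, with the following property. If Alice is given $(X,P)$ and Bob is given $(Y,Q)$, where $P$ and $Q$ are $k$-bit protocols, then Alice outputs $S'$ such that*

$$
d\big((S',T),(S,T)\big)\le\theta .
$$

*The number of bits exchanged is $O(k^2(k+I(X;Y))/\theta^4)$ in the worst case.*

*Proof.* Set

$$
\eta=\theta/4,\qquad N=\lceil2k/\eta^2\rceil,\qquad K=2kN .
$$

The parties first run Proposition 1. Let $z$ be the outcome and write $\rho=\mu_z$. They then run the decoy exchange, in the form of Remark 1, with $\rho_X,\rho_Y$ in place of $\mu_X,\mu_Y$.

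Each index is sent in $2K$ bits. If an index is at least $2^{2K}$, its sender transmits zero instead, the exchange stops, and Alice outputs an arbitrary transcript. Since $N\le3k/\eta^2$, the total length is at most

$$
\frac{K\,I(X;Y)}{\eta^2}+4NK\le\frac{6k^2I(X;Y)+72k^3}{\eta^4}.
$$

We first analyze the exchange without the cutoff. Fix $P$, $Q$, $z$ and the public coins of the exchange. Consider an auxiliary protocol in which both parties know $P$ and $Q$. In each round $r<R$, Alice announces $U_r=P(X,Y_r)$ and Bob announces $V_r=Q(X_r,Y)$. At the end they run $Q$ on their inputs.

This is a valid deterministic protocol. Indeed, by Remark 1, the decoys in each round are determined by the fixed coins and the earlier announcements. It sends at most $2k(N-1)+k\le K$ bits. Its transcript determines both $S'=P(X_R,Y_R)$ and $T$.

Write $\mathcal L_\rho$ for a distribution computed with inputs drawn from $\rho$. Averaging over the coins, we obtain

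$$
d\big(\mathcal L_\rho(S',T),\,\mathcal L_{\bar\rho}(S',T)\big)\le\gamma_K(\rho).
$$

Under $\bar\rho$ the inputs are independent, and $P$ and $Q$ have information cost at most $k$. The analysis of the decoy exchange in Theorem 1 therefore gives

$$
d\big(\mathcal L_{\bar\rho}(S',T),\,\mathcal L_{\bar\rho}(S,T)\big)\le\eta .
$$

Finally, running $P$ and then $Q$ takes at most $2k\le K$ bits, so

$$
d\big(\mathcal L_{\bar\rho}(S,T),\,\mathcal L_\rho(S,T)\big)\le\gamma_K(\rho).
$$

Add these three bounds and average over $Z$. Without the cutoff, the distance between $(S',T)$ and $(S,T)$ is at most $3\eta$.

It remains to bound the probability of a cutoff when the inputs have distribution $\rho$. Fix the coins of the rounds before round $r$. The records $(U_i,V_i)_{i<r}$ take at most $2^{2kr}\le2^K$ values. Each value determines a set $A_r$ and can occur only when $X\in A_r$, so its probability is at most $\rho_X(A_r)$.

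Given that value, Alice's index $J$ in round $r$ is geometric with mean $1/\rho_X(A_r)$. Summing over the values gives $\mathsf E[J]\le2^K$, and hence $\Pr[J\ge2^{2K}]\le2^{-K}$. The same holds for Bob. There are at most $2N$ indices, and

$$
2^K\ge4^N\ge2N^2\ge2N/\eta .
$$

A cutoff thus occurs with probability at most $\eta$. The total distance is at most $4\eta=\theta$. ∎

## IV. Communication with Contextual Uncertainty

We now return to the model of [1]. Alice is given $(X,f)$ and Bob is given $(Y,g)$, where $(X,Y)\sim\mu$ and $(f,g)$ belongs to a known class of pairs of Boolean functions. A single public-coin protocol must serve the whole class. It has error $e$ if, for every pair in the class, its answer differs from $g(X,Y)$ with probability at most $e$ over the inputs and coins. We require the answer of a protocol to be determined by its transcript and public coins. Allowing one party to answer privately changes the length by at most one bit.

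### A. Protocols of Bounded Length

Let $\mathcal F_\mu(k,\epsilon,\delta)$ be the class of pairs $(f,g)$ such that

- $\Pr[f(X,Y)\ne g(X,Y)]\le\delta$, and
- each of $f$ and $g$ is computed with error at most $\epsilon$ under $\mu$ by some $k$-bit protocol.

The two protocols may have different numbers of rounds and different orders of speaking. Randomized protocols are also covered, since their coins can be fixed without increasing the error under $\mu$.

**Theorem 3.** *For every $\mu$, positive integer $k$, $\epsilon,\delta\ge0$ and $0<\theta\le1$, the class $\mathcal F_\mu(k,\epsilon,\delta)$ has a public-coin protocol with error at most $\delta+3\epsilon+\theta$ and worst-case length*

$$
O\!\left(\frac{k^2\,(k+I(X;Y))}{\theta^4}\right).
$$

*The implied constant is absolute.*

*Proof.* Alice chooses a $k$-bit protocol $P$ of error at most $\epsilon$ for $f$, with answer $\phi(s)$ on transcript $s$. Bob chooses such a protocol $Q$ for $g$, with answer $\psi(t)$ on transcript $t$. By the union bound,

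$$
\Pr[\phi(S)\ne\psi(T)]\le\delta+2\epsilon .
$$

They run the protocol of Theorem 2, and Alice announces $\phi(S')$. Then

$$
\begin{aligned}
\Pr[\phi(S')\ne g(X,Y)]
&\le\Pr[\phi(S')\ne\psi(T)]+\epsilon\\
&\le\Pr[\phi(S)\ne\psi(T)]+\theta+\epsilon\\
&\le\delta+3\epsilon+\theta .
\end{aligned}
$$

The announcement adds one bit. ∎

**Remark 2.** It is enough to promise that $g$ has a short protocol. Alice then chooses a $k$-bit protocol that best approximates $f$. Its error for $f$ is at most $\delta+\epsilon$, and the same proof gives final error $2\delta+3\epsilon+\theta$.

**Remark 3.** The proof applies to functions with values in any known finite set $\mathcal O$. Only the last message changes, and it takes $\lceil\log|\mathcal O|\rceil$ bits.

### B. Protocols of Bounded Information Cost

For independent inputs, the length of the underlying protocols plays no role.

**Theorem 4.** *Let $X$ and $Y$ be independent, $k\ge1$ and $0<\theta\le1$. Consider the pairs $(f,g)$ with $\Pr[f(X,Y)\ne g(X,Y)]\le\delta$ for which each function has a finite randomized protocol with error at most $\epsilon$ and information cost at most $k$. This class has a protocol with error at most $\delta+3\epsilon+\theta$ and expected length at most $48k^3/\theta^4+1$.*

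*Proof.* The transcripts of the two protocols are outputs of factored channels of information cost at most $k$. Repeat the proof of Theorem 3 with Theorem 1 in place of Theorem 2. ∎

## V. Lower Bounds on the Error and the Communication

For $\epsilon=0$, Theorem 3 reaches any error above $\delta$ with communication independent of the input length. No error below $\delta$ can be reached in this way, even when $k=1$ and the inputs are independent.

**Proposition 2.** *Let $0<\delta\le1/2$, and let $n$ be a positive integer such that $\delta n$ is an integer. Let $X$ be uniform on $\{1,\ldots,n\}$ and let $Y$ be constant. Every randomized protocol for $\mathcal F_\mu(1,0,\delta)$ that sends at most $c$ bits has error at least $\delta-2^c/\sqrt n$.*

Appendix C contains the proof.

Polynomial dependence on both parameters in (1) is also necessary. Linear dependence on $k$ is needed already when $f=g$, as the inner product function shows. For the mutual information, [1, Theorem 1.3] gives, for small constant $\delta$, a distribution on $n$-bit inputs and a class of $\delta$-close functions with zero-error protocols of constant length. For this class, every two-way protocol with constant advantage over guessing needs $\Omega(\sqrt n)$ bits. Since $I(X;Y)\le n$, the dependence on $I(X;Y)$ cannot be smaller than its square root.

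For fixed small $\delta$ and $\theta$, the worst-case cost of contextual uncertainty in two-way communication is therefore polynomial in $k+I(X;Y)$. We do not determine the optimal exponents.

## Appendix

### A. Proof of Theorem 1

Use the decoy exchange with $N=\lceil2k/\theta^2\rceil$, and fix $P$ and $Q$. For the analysis, perform steps 1 and 2 in all rounds $r=0,\ldots,N-1$. The resulting process is independent of $R$, and the actual protocol stops after step 1 of round $R$. Let

$$
W_r=(X_i,Y_i,U_i,V_i)_{i<r}.
$$

The coins used to transmit the decoys are not included in $W_r$. The distributions $\pi_r$ and $\sigma_r$ are functions of $W_r$.

We first identify the conditional distribution of the inputs. Each decoy is exact by (2) and uses fresh coins. Thus, for $w=(x_i,y_i,u_i,v_i)_{i<r}$,

$$
\Pr[X=x,Y=y,W_r=w]
=\mu_X(x)\mu_Y(y)\prod_{i<r}\pi_i(x_i)\,\sigma_i(y_i)\,P(u_i|x,y_i)\,Q(v_i|x_i,y).
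$$

The factors $\pi_i(x_i)\sigma_i(y_i)$ depend only on $w$. The remaining factors are proportional to $\pi_r(x)\sigma_r(y)$. Consequently, given $W_r$, the four variables $X,Y,X_r,Y_r$ are independent with respective distributions $\pi_r,\sigma_r,\pi_r,\sigma_r$. The updates are almost surely well defined, because the true inputs retain positive probability. By construction, we also have the Markov chain

$$
(S,T)-(X,Y)-W_N . \tag{5}
$$

Next we bound the dependence between $S$ and $T$. Apply Proposition 3 of Appendix B conditionally on $W_r=w$. Together with $(a+b)^2\le2a^2+2b^2$ and Pinsker's inequality, it gives

$$
\Delta(S;T|W_r=w)^2\le I(U_r;T|W_r=w)+I(S;V_r|W_r=w).
$$

By Jensen's inequality, the chain rule and (5),

$$
\begin{aligned}
\sum_{r=0}^{N-1}\Delta(S;T|W_r)^2
&\le\sum_{r=0}^{N-1}\big(I(U_r;T|W_r)+I(S;V_r|W_r)\big)\\
&\le I(T;W_N)+I(S;W_N)\\
&\le I(T;X,Y)+I(S;X,Y)\\
&\le2k .
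\end{aligned} \tag{6}
$$

Given $R=r$ and $W_r$, the pair $(X_r,Y_r)$ is an independent copy of $(X,Y)$. Hence $S'$ is conditionally independent of $T$ and has the same conditional distribution as $S$. Convexity of total variation and (6) now give

$$
d\big((S',T),(S,T)\big)
\le\frac1N\sum_{r=0}^{N-1}\Delta(S;T|W_r)
\le\sqrt{\frac{2k}{N}}\le\theta .
$$

Finally, we bound the communication. Given $W_r$, the triples $(X,Y_r,U_r)$ and $(X_r,Y,V_r)$ are independent. The first has the same conditional distribution as $(X,Y,S)$. Therefore

$$
\begin{aligned}
I(X;W_{r+1})-I(X;W_r)
&=I(X;U_r|Y_r,W_r)\\
&=I(X;S|Y,W_r)\\
&\le I(X,Y;S|W_r)\\
&=I(X,Y;S)-I(W_r;S)\\
&\le k ,
\end{aligned}
$$

where the last equality uses (5). Since $\pi_r$ is the conditional distribution of $X$ given $W_r$,

$$
\mathsf E\,D(\pi_r\|\mu_X)=I(X;W_r)\le rk .
$$

The symmetric argument gives $\mathsf E\,D(\sigma_r\|\mu_Y)\le rk$. Each decoy in round $r$ thus costs at most $2rk+5$ bits in expectation. Using $N\le3k/\theta^2$, the expected total is at most

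$$
\sum_{r=0}^{N-1}2(2rk+5)\le2kN^2+10N\le\frac{48k^3}{\theta^4}.
$$

This completes the proof. ∎

### B. Proof of the Dependence Inequality (3)

**Proposition 3.** *Let $X,X'\sim\pi$ and $Y,Y'\sim\sigma$ be independent, and let $P,Q$ be factored channels. Given these four variables, independently draw*

$$
S\sim P(\cdot|X,Y),\quad T\sim Q(\cdot|X,Y),\quad
U\sim P(\cdot|X,Y'),\quad V\sim Q(\cdot|X',Y).
$$

*Then $\Delta(S;T)\le\Delta(U;T)+\Delta(S;V)$.*

*Proof.* Write $P(s|x,y)=\alpha_s(x)\beta_s(y)$ and $Q(t|x,y)=\alpha'_t(x)\beta'_t(y)$. Both $S$ and $U$ have distribution $p$, and both $T$ and $V$ have distribution $q$, where

$$
p(s)=\mathsf E_\pi[\alpha_s]\,\mathsf E_\sigma[\beta_s],\qquad
q(t)=\mathsf E_\pi[\alpha'_t]\,\mathsf E_\sigma[\beta'_t].
$$

Pairs with $p(s)q(t)=0$ have probability zero under all the joint distributions below, so we omit them. For the other pairs, define

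$$
a(s,t)=\frac{\mathsf E_\pi[\alpha_s\alpha'_t]}{\mathsf E_\pi[\alpha_s]\,\mathsf E_\pi[\alpha'_t]},
\qquad
b(s,t)=\frac{\mathsf E_\sigma[\beta_s\beta'_t]}{\mathsf E_\sigma[\beta_s]\,\mathsf E_\sigma[\beta'_t]} .
$$

Independence of the four inputs gives

$$
\begin{aligned}
\Pr[U=s,T=t]&=p(s)q(t)\,a(s,t),\\
\Pr[S=s,V=t]&=p(s)q(t)\,b(s,t),\\
\Pr[S=s,T=t]&=p(s)q(t)\,a(s,t)\,b(s,t).
\end{aligned}
$$

Let $\mathsf E_0$ denote expectation under $p\times q$, and let $z_+=\max\{z,0\}$. It follows that

$$
\Delta(U;T)=\mathsf E_0(1-a)_+,\qquad
\Delta(S;V)=\mathsf E_0(1-b)_+,\qquad
\Delta(S;T)=\mathsf E_0(1-ab)_+ .
$$

For all $a,b\ge0$,

$$
(1-ab)_+\le(1-a)_++(1-b)_+ .
$$

Indeed, if $a,b\le1$, this follows from $(1-a)(1-b)\ge0$. If $a\ge1$, then $1-ab\le1-b$, and the case $b\ge1$ is symmetric. Taking expectations proves the claim. ∎

### C. Proof of Proposition 2

Let $f\equiv0$, and for each set $A\subseteq\{1,\ldots,n\}$ of size $\delta n$ let $g_A(x,y)=\mathbf 1\{x\in A\}$. Every pair $(f,g_A)$ belongs to $\mathcal F_\mu(1,0,\delta)$.

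Choose $A$ uniformly and independently of $X$, and put $G=\mathbf 1\{X\in A\}$. Fix the coins of the protocol so that its average error does not increase. We obtain a deterministic protocol on the inputs $(X,A)$. Its answer $O$ is the indicator of a disjoint union of at most $2^c$ rectangles $B\times\mathcal C$.

The hypergeometric variable $|A\cap B|$ has mean $\delta|B|$ and variance at most $|B|/4$. Hence each rectangle satisfies

$$
\Big|\mathsf E\big[\mathbf 1_B(X)\,\mathbf 1_{\mathcal C}(A)\,(G-\delta)\big]\Big|
\le\frac1n\,\mathsf E\,\big|\,|A\cap B|-\delta|B|\,\big|
\le\frac1{2\sqrt n}.
$$

Since $\delta\le1/2$, we conclude that

$$
\Pr[O\ne G]
=\delta+(1-2\delta)\,\mathsf E[O]-2\,\mathsf E[O(G-\delta)]
\ge\delta-\frac{2^c}{\sqrt n}.
$$

This completes the proof. ∎
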